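# The Anytime Capacity Region of Markov Channels with Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how fast the probability of error can decay with delay when several bit streams share a finite-state Markov channel with output feedback. The state may be hidden and may be driven by the input, and no ergodicity is assumed. First, we show that the directed Gallager function $E(\rho)$ gives the anytime capacity region exactly for all reliabilities below $E(2)/2$. Second, we show that the constant $1/2$ cannot be improved, and we determine the region within a factor of three at all reliabilities. Third, we deduce a data-rate theorem for moment stabilization of multivariable linear plants over such channels. Fourth, we give classes of channels for which these results are exact at every reliability and every moment.

Keywords: Feedback, Markov channels, Anytime capacity, Error exponents, Stabilization, Data-rate theorem

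## 1 Introduction

This paper proves a coding theorem for streams of data sent with feedback over a channel with memory. Tatikonda and Mitter [1] characterized the feedback capacity of such channels by directed information; see [11], [12] for later developments. Capacity allows unlimited delay. It does not measure the main benefit of feedback, which is lower delay, and it does not decide whether a channel can be used inside a control loop.

Capacity does govern stabilization over noiseless links [6], and it governs weak forms of stability over noisy links [5], [7]. Sahai and Mitter [2] showed that bounded moments require *anytime reliability*: the error probability of each bit must decay exponentially with its age, at a rate set by the plant. A multivariable plant requires several streams with different reliabilities [3]. This reduces stabilization to finding an anytime capacity region, but it does not find the region.

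The published exact results that we know of for finite alphabets all use some means of signaling without error. Sahai [4] proved an upper bound for one stream, the uncertainty-focusing bound. He attained it for erasure channels and for symmetric memoryless channels of positive zero-error capacity. Minero and Franceschetti [10] treated one stream over an error-free link whose rate is a Markov chain. For multivariable plants, the necessary and the sufficient conditions in [8], [9] differ in general even on error-free links. Here we treat any number of streams over a noisy channel with a hidden state and intersymbol interference.

The answer is expressed through the function $E(\rho)$ behind the random coding exponent in section 5.2 of [1]. Streams with rates $R_i$ and reliabilities $\alpha_i$ can be carried only if

$$\sum_i\pi_i\alpha_i\le E\Big(\max_i\frac{\pi_i\alpha_i}{R_i}\Big)\quad\text{for every probability vector }\pi. \tag{1}$$

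Several ingredients of the proof are borrowed. The converse rests on Arikan's guessing inequality [14]. Revocable tentative decisions appear in the work of Kudryashov [16] and Schulman [17]. The exponents $1/3$ and $2/3$ are those of Berlekamp's zero-rate analysis [15]. The scheduling rule is a smoothed form of largest weighted delay first [18]. What is new is a potential function under which earlier decisions are corrected at no cost in rate or exponent.

Our contributions are as follows.

1. Strict inequality in (1) is sufficient whenever $\max_i\alpha_i<E(2)/2$, for every Markov channel whose initial distribution has full support (Theorem 5.1).
2. The constant $1/2$ is optimal (Proposition 7.2). For larger reliabilities we do not find the exact region in general, but we find it within a factor of three.
3. The same conditions govern moment stabilization of linear plants, including plants with Gaussian disturbances (Theorem 6.1).
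4. No restriction on reliability is needed for Markov erasure and variable-rate channels, or for channels such as the trapdoor channel (section 7).

## 2 Feedback and Delay

Three observations motivate the construction. They are not used in the proofs.

*Decisions have to remain revocable.* A decoder that commits to a bit for good has an error floor. Our decoder keeps a stack of tentative decisions. If one of them is wrong, the encoder stops sending data and sends a protest signal.

*The protest cannot be given its own time slots.* Reserving a fraction of the channel uses would lose that fraction of $E(\rho)$. The protest has to be distinguishable from data sent at full efficiency. Hölder's inequality shows that such a signal exists (Lemma 5.1).

*The streams should not be coded separately.* The same protest has to be heard whichever stream is being served. We therefore put all streams on one stack. The vector $\pi$ in (1) will describe their relative urgency.

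## 3 Anytime Codes for Markov Channels

Logarithms are natural. For a nonnegative vector $w$ and $0<\sigma\le1$, put $\|w\|_\sigma=(\sum_jw_j^\sigma)^{1/\sigma}$, so that $\|w\|_\sigma\ge\|w\|_1$. Products of vectors are entrywise.

A *Markov channel* [1] has finite input, output and state alphabets $\mathcal A,\mathcal B,\mathcal S$. It is specified by an initial law $p(s_1)$ and kernels $p(b\mid s,a)$ and $p(s'\mid s,a,b)$. Neither terminal is told the state. Our only assumption is that
$$p_0=\min_{s_1}p(s_1)>0 .$$

A *code-function* $f$ of length $T$ is a sequence of maps $f_t:\mathcal B^{t-1}\to\mathcal A$, $t\le T$. Let $W_T(b^T\mid f)$ be its output law when it is used from time 1. This law is a mixture over initial states with weights at least $p_0$. Hence, if $f$ is started at any time, then given the entire past,

$$\Pr(\text{the next }T\text{ outputs are }b^T)\le W_T(b^T\mid f)/p_0. \tag{2}$$

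There are $d$ bit streams. Bit $k$ of stream $i$ arrives at time $k\log2/R_i$, where $R_i>0$. The input $A_{t+1}$ may depend on $B^t$ and on the bits that have arrived by time $t$. At each time $t$ the decoder estimates all those bits from $B^t$. The terminals may use common randomness. Define the *deficit*

$$D_i(t)=R_it-(\log2)\,(\text{length of the correctly estimated prefix of stream }i).$$

**Definition 3.1** *Let $\eta_1,\dots,\eta_d>0$. The pair $(R,\eta)$ is* achievable *if there are a code and a constant $K$ such that*
$$\Pr\big(\eta_iD_i(t)>z\big)\le Ke^{-z}$$
*for all $i,t,z$ and all values of the bits.*

Equivalently, the probability that some bit of stream $i$ older than $\tau$ is wrong is $O(e^{-\alpha_i\tau})$, where $\alpha_i=\eta_iR_i$. This is the anytime reliability of [2], [3]. For a probability vector $\pi$ on $\{1,\dots,d\}$ we write

$$g(\pi)=\sum_i\pi_i\alpha_i,\qquad \rho(\pi)=\max_i\pi_i\eta_i,\qquad \bar\alpha=\max_i\alpha_i .$$

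## 4 The Directed Gallager Function

For $\rho\ge0$ let

$$E_T(\rho)=\max_Q\ -\log\sum_{b^T}\Big[\sum_fQ(f)\,W_T(b^T\mid f)^{\frac1{1+\rho}}\Big]^{1+\rho},$$

where $Q$ ranges over distributions on code-functions. By Lemmas 5.1 and 5.4 of [1], one may instead optimize over channel input distributions, with inner sum $\sum_{a^T}\vec p(a^T\mid b^T)\,\vec p(b^T\mid a^T)^{1/(1+\rho)}$.

**Lemma 4.1** *The limit $E(\rho)=\lim_TE_T(\rho)/T$ exists, uniformly on bounded intervals. The functions $E_T$ and $E$ are continuous, nondecreasing and zero at $0$. The ratios $E_T(\rho)/\rho$ and $E(\rho)/\rho$ are nonincreasing.*

**Proof:** For fixed $Q$, the expression being maximized is concave and nondecreasing in $\rho$, vanishes at $0$, and has slope at most $T\log|\mathcal B|$ [13, Theorem 5.6.3]. This gives the stated properties of $E_T$ and the equicontinuity of $E_T/T$. Concatenating independent code-functions and using (2) gives $E_{T+T'}\ge E_T+E_{T'}+\log p_0$. Fekete's lemma gives the limit. □

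We also use two exponents for a pair of messages. Writing $W=W_T(b^T\mid f)$ and $W'=W_T(b^T\mid f')$, define the Bhattacharyya and overlap exponents

$$E_B=\limsup_T-\frac1T\log\min_{f,f'}\sum_{b^T}\sqrt{WW'},$$
$$E_O=\limsup_T-\frac1T\log\min_{f,f'}\sum_{b^T:\,WW'>0}\max(W,W').$$

Either may be infinite.

## 5 Coding Theorem for Streams with Feedback

This section is devoted to the following theorem.

**Theorem 5.1** *Consider a Markov channel with $p_0>0$.*

*(a) If $(R,\eta)$ is achievable, then $g(\pi)\le E(\rho(\pi))$ for all $\pi$, and $\bar\alpha\le2E_B$.*

*(b) If $g(\pi)<E(\rho(\pi))$ for all $\pi$, and $\bar\alpha<\max\{E(2)/2,\,E_O\}$, then $(R,\eta)$ is achievable.*

*(c) If $3g(\pi)<E(\rho(\pi))$ for all $\pi$, and $3\bar\alpha<2E_B$, then $(R,\eta)$ is achievable.*

If $E(2)=0$, then $E\equiv0$ and nothing is achievable. Otherwise choose $\eta_0>0$ with $E(\eta_0)=E(2)/2$. When all $\eta_i\le\eta_0$, the second condition in (b) follows from the first, by taking $\pi$ to be a unit vector. For all such $\eta$ the theorem determines the set of achievable rate vectors up to its boundary.

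The direct part has three steps. We first replace a block of channel uses by a memoryless kernel that dominates it. We then show that a function of the probabilities of competing hypotheses can be made to contract. Finally we arrange the hypotheses in a stack so that the contraction can be repeated forever.

### 5.1 Main Technical Lemmas

Let $W(y\mid x)$ be a nonnegative kernel on finite sets, not necessarily normalized. Put
$$m_r(y,Q)=\Big(\sum_xQ(x)W(y\mid x)^r\Big)^{1/r}.$$
Throughout, $\sigma=1/(1+\rho)$ and $0^0=1$.

**Definition 5.1** *The kernel $W$ is* admissible *for $(\rho,g,\bar g)$ with margin $\kappa<1$ if the following hold.*

*(A1) For each $\theta\in[\frac13,\frac23]$ there are $x,x'$ with*
$$\sum_yW(y\mid x)^\theta\,W(y\mid x')^{1-\theta}\le\kappa e^{-\bar g}.$$

*(A2) For each $\mu\in[0,\frac12]$ there are $x,Q$ with*
$$\sum_yW(y\mid x)^{2\mu/3}\,m_1(y,Q)^{\mu/3}\,m_\sigma(y,Q)^{1-\mu}\le\kappa e^{-(1-\mu)g-\mu\bar g}.$$

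**Lemma 5.1** *Under the hypotheses of (b) or (c) there are $n$, $\delta>0$, $\epsilon\in(0,\min_i\eta_i/(2d))$ and $\kappa<1$ such that, for every $\pi$, the kernel $W=W_n/p_0+\delta$ is admissible with margin $\kappa$ for*
$$\big(\rho(\pi)-2\epsilon,\ \ ng(\pi)+2\epsilon,\ \ n\bar\alpha+2\epsilon\big).$$

**Proof:** We first bound the two sums for the kernel $W_n$, whose inputs are code-functions.

In (A1), draw $x$ and $x'$ independently from the optimal distributions for $E_n(\frac{1-\theta}\theta)$ and $E_n(\frac\theta{1-\theta})$. By Hölder's inequality the mean of the sum is at most
$$\exp\Big(-\theta E_n\big(\tfrac{1-\theta}\theta\big)-(1-\theta)E_n\big(\tfrac\theta{1-\theta}\big)\Big)\le e^{-E_n(2)/2}.$$
The last step uses $E_n(\rho)\ge\rho E_n(2)/2$ for $\rho\le2$.

In (A2), let $Q$ be optimal for $E_n(\rho)$, and draw $x$ from a distribution $Q'$ that is optimal for $E_n(2)$. Since $2\mu/3\le1/3$, the mean of $W_n(y\mid x)^{2\mu/3}$ is at most $m_{1/3}(y,Q')^{2\mu/3}$. Also $\sum_ym_1(y,Q)=1$. By Hölder's inequality the mean of the sum is at most

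$$\exp\big(-(1-\mu)E_n(\rho)-\tfrac{2\mu}3E_n(2)\big). \tag{3}$$

These two bounds cover the case $\bar\alpha<E(2)/2$.

Suppose next that $\bar\alpha<E_O$. Take for $x,x'$ the minimizing pair in the definition of $E_O$, and let $Q$ be the point mass at $x'$. The overlap sum bounds the sum in (A1). It also bounds the sum in (A2) when $\mu>0$. For $\mu=0$ use (3).

In case (c), take the minimizing pair for $E_B$, and call its Bhattacharyya sum $e^{-B_n}$. Hölder's inequality gives
$$\sum_yW_n(y\mid x)^\theta W_n(y\mid x')^{1-\theta}\le e^{-2\min(\theta,1-\theta)B_n}.$$
So the exponent $2B_n/3$ is available in (A1). In (A2) both $4\mu B_n/3$ and, by (3), $(1-\mu)E_n(\rho)$ are available. The larger of these is at least $\frac13(1-\mu)E_n(\rho)+\frac89\mu B_n$.

In each case, for arbitrarily large $n$, the exponents obtained exceed those required for $(\rho(\pi),ng(\pi),n\bar\alpha)$ by a fixed positive multiple of $n$, uniformly in $\pi,\theta,\mu$. Dividing the kernel by $p_0$ only multiplies each sum by $1/p_0$. So for some $n$ the kernel $W_n/p_0$ is admissible with a uniform margin.

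Finally, the least ratio of each sum to its exponential is upper semicontinuous in $(\pi,\theta,\mu,\delta,\epsilon)$. The parameters $(\pi,\theta,\mu)$ range over a compact set. Hence a margin $\kappa<1$ persists for small positive $\delta$ and $\epsilon$. □

For the rest of the direct part, one *use* means $n$ uses of the channel, and we write $R_i$ for $nR_i$. This changes only the constant in Definition 3.1. The kernel $W$ is strictly positive. By (2), it bounds the conditional probability of each output given the input and the whole past. It is admissible for each triple

$$(\rho,g,\bar g)=\big(\rho(\pi)-2\epsilon,\ g(\pi)+2\epsilon,\ \bar\alpha+2\epsilon\big), \tag{4}$$

and $g\le\bar g$.

The next lemma modifies a norm so that its largest coordinates act as fixed exponents. Let $H$ denote entropy. Let $\mathcal C$ be a compact convex set of probability vectors in $\mathbb R^N$ that contains the uniform vector. For $w>0$, $0<r\le1$ and $K>0$, set

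$$\Gamma(w)=\max_{a\in\mathcal C}\exp\Big(\sum_ja_j\log w_j+\frac{H(a)}r-K\sum_ja_j^2\Big). \tag{5}$$

**Lemma 5.2** *Let $a$ attain the maximum in (5). Let $\mathcal H$ be a set of indices, and let $L>0$ satisfy $|\log L_j|\le c$ for all $j$. Put $\tau=\sum_{j\notin\mathcal H}a_j$ and $\ell=\frac1r\log\big(\frac1\tau\sum_{j\notin\mathcal H}a_jL_j^r\big)$, with $\ell=0$ if $\tau=0$. Then*
$$\log\frac{\Gamma(wL)}{\Gamma(w)}\le\sum_{j\in\mathcal H}a_j\log L_j+\tau\ell+\frac{c^2|\mathcal H|}K .$$

**Proof:** Entropy has infinite slope at the boundary, so $a>0$. By first-order optimality, the exponent in (5) at any $a'\in\mathcal C$ is at most
$$\log\Gamma(w)-D(a'\|a)/r-K\|a'-a\|_2^2 .$$
By the chain rule, $D(a'\|a)$ is at least $a'(\mathcal H^c)$ times the divergence between the two laws conditioned on $\mathcal H^c$. The Gibbs variational inequality then gives
$$\sum_ja_j'\log L_j-\frac{D(a'\|a)}r\le\ell+\sum_{j\in\mathcal H}a_j'(\log L_j-\ell).$$
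Replacing $a'$ by $a$ on the right costs at most $2c\sqrt{|\mathcal H|}\,\|a'-a\|_2$. After subtracting $K\|a'-a\|_2^2$, this cost is at most $c^2|\mathcal H|/K$. □

For $w\ge0$, let $w^\circ$ be $w$ with one largest entry deleted. Define
$$\Phi(w)=\big(\|w\|_\sigma\,\|w^\circ\|_\sigma\big)^{1/2}.$$
This function is continuous and nondecreasing in each entry. The *likelihood* of a code-function $f$ is $\prod_tW(y_t\mid f_t(y^{t-1}))$.

**Lemma 5.3** *For every $\beta>0$ there is a $T$ with the following property. For every triple (4), every $N\ge2$, every $w\in[0,\infty)^N$ and every $u\ge0$, there are code-functions $f_0,\dots,f_N$ of length $T$ whose likelihoods $L_0$ and $L=(L_1,\dots,L_N)$ satisfy*

$$\sum_{y^T}\max\Big\{e^{gT}\Phi(wL),\ e^{\bar gT}\|wL\|_1^{1/3}(uL_0)^{2/3}\Big\}\le\beta\max\Big\{\Phi(w),\ \|w\|_1^{1/3}u^{2/3}\Big\}. \tag{6}$$

**Proof:** For given $N$ and $T$ there are finitely many codes. By continuity we may therefore assume $w>0$ and $u>0$.

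Let $\Gamma_1$ be (5) with $r=1$ and $\mathcal C$ the whole simplex. Let $\Gamma_\sigma$ be (5) with $r=\sigma$ and $\mathcal C=\{a:\max_ja_j\le\frac12\}$. Then

$$e^{-K}\|w\|_1\le\Gamma_1(w)\le\|w\|_1,\qquad e^{-K}\Phi(w)\le\Gamma_\sigma(w)\le2^{1/\sigma}\Phi(w). \tag{7}$$

The first pair is the Gibbs variational formula. For the second, let $w_1$ be a largest entry and ignore the quadratic term, which lies in $[-K,0]$. Any feasible $a$ has value at most $2^{1/\sigma}w_1^{a_1}\|w^\circ\|_\sigma^{1-a_1}\le2^{1/\sigma}\Phi(w)$. If $a\propto w^\sigma$ is feasible, it has value $\|w\|_\sigma\ge\Phi(w)$. If it is not, then $w_1>2^{-1/\sigma}\|w\|_\sigma$. In that case take $a_1=\frac12$ and the other entries proportional to $w_j^\sigma$. The value is $2^{1/\sigma}(w_1\|w^\circ\|_\sigma)^{1/2}\ge\Phi(w)$.

We build the code one use at a time. Let $w(t)$ and $u(t)$ be $w$ and $u$ multiplied by the likelihoods so far. Put
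$$\Lambda_t=\Big[\big(e^{gt}\Gamma_\sigma(w(t))\big)^{1/K}+\big(e^{\bar gt}\Gamma_1(w(t))^{1/3}u(t)^{2/3}\big)^{1/K}\Big]^K .$$
Let $\nu$ be the share of the second term in the bracket. Let $a$ and $a'$ be the maximizers for $\Gamma_\sigma$ and $\Gamma_1$. For a small $\zeta>0$ let $\mathcal H=\{j:\max(a_j,a_j')>\zeta\}$, so that $|\mathcal H|\le2/\zeta$.

Suppose that index $j$ sends $x_j$ at the next use, for $j=0,\dots,N$, and that $y$ is received. Let $Q_a$ be the law of $x_j$ when $j$ is drawn from $a$ conditioned on $\mathcal H^c$, and define $Q_{a'}$ likewise. Hoeffding's lemma states that
$$K\log\big((1-\nu)e^{z/K}+\nu e^{z'/K}\big)\le(1-\nu)z+\nu z'+\frac{(z-z')^2}{8K}.$$
Together with Lemma 5.2 it gives

$$\begin{aligned}\log\frac{\Lambda_{t+1}}{\Lambda_t}\le{}&(1-\nu)g+\nu\bar g+\sum_{j\in\mathcal H\cup\{0\}}\theta_j\log W(y\mid x_j)\\&+\theta'\log m_\sigma(y,Q_a)+\theta''\log m_1(y,Q_{a'})+O\Big(\frac1{\zeta K}\Big),\end{aligned} \tag{8}$$

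where
$$\theta_0=\tfrac{2\nu}3,\quad \theta_j=(1-\nu)a_j+\tfrac\nu3a_j',\quad \theta'=(1-\nu)a(\mathcal H^c),\quad \theta''=\tfrac\nu3a'(\mathcal H^c).$$
These coefficients sum to one. Implied constants do not depend on $N,w,u$ or $\pi$. Let $\theta=\sum_{j\in\mathcal H\cup\{0\}}\theta_j$.

*Case $\theta\ge1/3$.* Each $\theta_j$ is at most $2/3$. So some subset of $\mathcal H\cup\{0\}$ has total coefficient in $[\frac13,\frac23]$: take a single coefficient of size at least $1/3$ if there is one, and otherwise add coefficients until the total reaches $1/3$. Give this subset the input $x$ of (A1), and give every other index the input $x'$. Then
$$\sum_y\Lambda_{t+1}\le\kappa e^{O(1/(\zeta K))}\Lambda_t .$$

*Case $\theta<1/3$.* Put $\mu=3\theta/2$, so that $\nu\le\mu<1/2$. Take $x$ and $Q$ from (A2). Give $\mathcal H\cup\{0\}$ the input $x$, and draw the other inputs independently from $Q$.

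Each coordinate of $a(\mathcal H^c)(Q_a-Q)$ has mean zero and variance at most $\zeta$, and the same holds for $a'$. So for some draw both vectors are $O(\sqrt\zeta)$. Since $W>0$, replacing $Q_a$ and $Q_{a'}$ by $Q$ in (8) costs $O(\sqrt\zeta)$. Now
$$\theta'+\theta''=1-\tfrac{2\mu}3,\qquad\theta''\le\tfrac\mu3,\qquad m_\sigma\le m_1,\qquad(1-\nu)g+\nu\bar g\le(1-\mu)g+\mu\bar g .$$
Hence (A2) gives
$$\sum_y\Lambda_{t+1}\le\kappa e^{O(\sqrt\zeta+1/(\zeta K))}\Lambda_t .$$

Choose $\zeta$ small and then $K$ large, so that $\sum_y\Lambda_{t+1}\le\sqrt\kappa\,\Lambda_t$ in both cases. Then $\sum_{y^T}\Lambda_T\le\kappa^{T/2}\Lambda_0$. By (7), $\Lambda_0$ and $\Lambda_T$ are within a fixed factor of the two maxima in (6). Taking $T$ large proves the lemma. □

### 5.2 The Stack Code

Let $\eta_{\max}$ and $\eta_{\min}$ be the extreme values of the $\eta_i$. We choose constants in the following order.

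- Take $T$ from Lemma 5.3 with $\beta=2^{-3-(2+\eta_{\max})/3}$. Choose $c$ so that all likelihoods of length $T$ lie in $[1/c,c]$.
- Let $N=e^\Delta$ be a power of two, and let $\gamma=\epsilon\Delta$. We take $\gamma$ large in terms of the constants already chosen. This is possible because $T$ does not depend on $N$.
- Let $T_0=(\eta_{\max}\Delta+\gamma)/\epsilon$.
- For $z\in\mathbb R^d$ let
$$\Psi(z)=K_1\log\sum_ie^{\eta_iz_i/K_1},\qquad\pi_i(z)=e^{(\eta_iz_i-\Psi(z))/K_1},$$
so that $\partial\Psi/\partial z_i=\eta_i\pi_i(z)$. Take $K_1$ so large that $g(\pi(z))$ and each $\eta_i\pi_i(z)$ change by at most $\epsilon$ when each coordinate of $z$ moves by at most $(T_0+T)\max_iR_i+\Delta$.
- Let $\Psi_0=K_1\log(d\eta_{\max}/\eta_{\min})+\eta_{\max}\Delta$.

Suppose $\Psi(z)\ge\Psi_0$ and $i$ maximizes $\eta_i\pi_i(z)$. Then $\pi_i(z)\ge\eta_{\min}/(d\eta_{\max})$, and therefore $z_i\ge\Delta$.

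**Levels.** Each stream is cut into blocks of $\log_2N$ bits. The terminals maintain a stack with levels $1,\dots,h$, where $h$ is the top. Each level holds one block. The *backlog* of level $l$ is the vector $z^l$ given by
$$z_i^l(t)=R_it-\Delta\cdot\#\{k<l:\text{ level }k\text{ belongs to stream }i\}.$$

To *open* level $l$ at time $t$, let $\pi=\pi(z^l(t))$ and choose $i$ maximizing $\eta_i\pi_i$. Take the first block of stream $i$ that is not held by a lower level. Add to it, modulo $N$, a fresh uniform key from the common randomness. The result is the *symbol* of the level. Levels will be opened only when $\Psi(z^l)\ge\Psi_0$, so the block has arrived.

The level is assigned the triple (4) for this $\pi$, written $(\rho_l,g_l,\bar g)$, and we put $\sigma_l=1/(1+\rho_l)$. It is also assigned an *importance* $I_l=e^{\Psi(z^l(t))}$. We always write $J_l=I_lN^{-\rho_l}$. The *age* of a level is the time since it was last opened.

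Level 1 is opened as soon as $\Psi(z^1)\ge\Psi_0$. Time then proceeds in rounds of $T$ uses. During a round $I_h$ is multiplied by $e^{g_hT}$, and each $I_l$ with $l<h$ is multiplied by $e^{\bar gT}$.

**Hypotheses.** Each level $l<h$ has a tentative decision $c_l$. Hypothesis $(l,j)$ says that the decisions below level $l$ are correct and that the symbol of level $l$ is $j$. We include $(h,j)$ for all $j$, and $(l,j)$ for $l<h$ and $j\ne c_l$. Exactly one of these is true, and the encoder knows which.

The *weight* of a hypothesis is the joint probability that it is true and that the observed outputs occur. The inputs will depend only on the true hypothesis and the outputs. Each new symbol is uniform and independent of the past. So the weights do not depend on the data, and both terminals can compute them from the outputs. We consider only output sequences of positive probability.

Let $M_l$ be the total weight at levels $l,\dots,h$. Thus $M_1$ is the probability of the observed outputs. Let $w^l\in\mathbb R^N$ list the weights at level $l$, with entry $c_l$ set to $M_{l+1}$ when $l<h$. For the top, let $c_h$ be the index of a largest entry. Put $v_l=\|w^l\|_{\sigma_l}$, and let $r_l$ be the same norm with entry $c_l$ deleted. Then $M_l\le v_l$, and $M_l-M_{l+1}\le r_l$ for $l<h$.

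**Potential.** Define

$$\phi_l=J_l\min\big\{(v_lr_l)^{1/2},\ e^{\gamma/6}v_l^{1/3}r_l^{2/3}\big\},\qquad P=\max\{\phi_1,\dots,\phi_h,\ e^{-\gamma}J_hM_h\}.$$

The first term attains the minimum exactly when $r_l\ge e^{-\gamma}v_l$. In all cases $\phi_l\ge J_lr_l$.

**Update.** After each round the stack is updated as follows.

1. Find the least $l$ with $e^{-\gamma}J_lM_l\le P$. Delete all levels above it, so that it becomes the top $h$.
2. If the age of the top exceeds $T_0$, or if $\Psi(z^h)<\Psi_0+\eta_{\max}\Delta$, discard the top and open it afresh.
3. Otherwise, if $r_h<e^{-\gamma}v_h$, adopt $c_h$ as a tentative decision and open level $h+1$.

Backlogs increase with time, and $\Psi(z^{h+1})\ge\Psi(z^h)-\eta_{\max}\Delta$. So every opening does have $\Psi\ge\Psi_0$. Every round starts with a top of age at most $T_0$.

**Lemma 5.4** *Before and after each update,*

$$I_l\ge\exp\big(\Psi(z^l)+\epsilon\cdot\mathrm{age}_l\big)\quad(l\le h),\qquad I_{l+1}\le e^{-\gamma}J_l\quad(l<h). \tag{9}$$

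**Proof:** The time derivative of $\Psi(z^l(t))$ is $g(\pi(z^l(t)))$. This is always at most $\bar g-2\epsilon$. While the age is at most $T_0+T$, it is at most $g_l-\epsilon$. This proves the first inequality.

The second inequality is preserved by a round, since $g_h\le\bar g$. It is preserved by step 2, which does not increase $I_h$. In step 3 the age of the top is at most $T_0$. The choice of $K_1$ then gives $\Psi(z^{h+1})\le\Psi(z^h)-(\rho_h+\epsilon)\Delta$. Hence $I_{h+1}\le e^{-\gamma}J_h$. □

**Lemma 5.5** *An update increases $P$ by at most $C_1M_1$, where $C_1=e^{\Psi_0+\eta_{\max}\Delta}$. After the update,*

$$r_h\ge e^{-\gamma}v_h,\qquad\sum_{l<h}r_l\le10e^{-\gamma}M_h. \tag{10}$$

**Proof:** Let $P$ be the value before the update. Step 1 leaves the surviving vectors $w^l$ unchanged, and it can only decrease $r_l$ for the new top. So it does not increase the potential.

Suppose that $h\ge2$ after step 1. By the minimality of $h$, for each $l<h$,
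$$J_lr_l\le P<e^{-\gamma}J_{h-1}M_{h-1}.$$
By (9), $J_l\ge e^{\gamma(h-1-l)}J_{h-1}$. Summing gives $\sum_{l<h}r_l\le2e^{-\gamma}M_{h-1}$. Since $M_{h-1}\le M_h+r_{h-1}$, it follows that $M_{h-1}\le2M_h$. Therefore

$$\sum_{l<h}r_l\le4e^{-\gamma}M_h. \tag{11}$$

This is trivially true for $h=1$.

A newly opened level $l$ has equal weights. So $r_l\ge2^{-1/\sigma_l}v_l\ge e^{-\gamma}v_l$. Also $v_l=N^{\rho_l}M_l$, so both of its terms in the potential are at most $I_lM_l$. The terms of lower levels do not change. There are three kinds of opening.

- In step 3, $I_{h+1}M_{h+1}\le e^{-\gamma}J_hM_h\le P$.
- In step 2 because of age, (9) shows that the new importance is at most $e^{-\epsilon T_0}I_h\le e^{-\gamma}J_h$. The new terms are again at most $P$.
- In step 2 because of a small backlog, the new importance is at most $C_1$. The new terms are at most $C_1M_1$.

It remains to check the sum in (10) after step 3. There $r_h<e^{-\gamma}v_h$, and for large $\gamma$ this gives $M_h\le v_h\le2M_{h+1}$. With (11) we obtain $\sum_{l\le h}r_l\le(8+2)e^{-\gamma}M_{h+1}$. □

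**Lemma 5.6** *If (10) holds at the start of a round, the inputs can be chosen so that the potential $P'$ at the end of the round satisfies $\sum_{y^T}P'\le P/2$.*

**Proof:** Define $u$ by
$$J_hu^{2/3}=\max_{l<h}J_le^{\gamma/6}r_l^{2/3},$$
with $u=0$ if $h=1$. Apply Lemma 5.3 to $w=w^h$, this $u$, and the triple of the top. Hypothesis $(h,j)$ uses $f_j$. Every hypothesis at a lower level uses the protest $f_0$.

Let $U(y^T)$ be $J_h$ times the maximum on the left of (6). By (10) we have $J_h\Phi(w)=\phi_h$. For $l<h$, (10) and $M_h\le v_l$ give
$$J_le^{\gamma/6}M_h^{1/3}r_l^{2/3}\le10^{1/6}\phi_l .$$
Hence $\sum_{y^T}U\le2\beta P$.

By (2), each new weight is at most the old weight times the corresponding likelihood. Primes denote values at the end of the round. For the top,
$$\phi_h'\le J_he^{g_hT}\Phi(wL)\le U.$$

Now let $l<h$. We have $r_l'\le r_lL_0$. If $e^\gamma\ge10c^2$, then
$$L_0\sum_{k<h}r_k\le10ce^{-\gamma}M_h\le\|wL\|_1 .$$
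So $M_{l+1}'$ and $r_l'$ are both at most $2\|wL\|_1$, and $v_l'\le2^{2+\eta_{\max}}\|wL\|_1$. The second term in the definition of $\phi_l$ now gives
$$\phi_l'\le2^{(2+\eta_{\max})/3}\,U .$$
By the choice of $\beta$, we conclude that $\sum_{y^T}\max_l\phi_l'\le P/4$.

Finally, (10) gives $\phi_h\ge e^{-\gamma/2}J_hM_h$. Hence
$$e^{-\gamma}J_h'M_h'\le ce^{\bar gT}e^{-\gamma/2}P .$$
For large $\gamma$, the sum of this over $y^T$ is at most $P/4$. □

### 5.3 Proof of the Coding Theorem

**Converse part.** We use Arikan's inequality [14]. Let $X$ take $M$ values, and let $G(X\mid Y)$ be its position in any ordering determined by $Y$. Then for $\rho\ge0$,
$$\mathbb E\,G^\rho\ge(1+\log M)^{-\rho}\sum_y\Big[\sum_x\Pr(x,y)^{\frac1{1+\rho}}\Big]^{1+\rho}.$$

**Lemma 5.7** *Let $R_i\ge0$, and let $\Theta$ be uniform on $[0,1]^d$ and known to the encoder. Suppose that there are estimates $\hat\Theta\in[0,1]^d$, based on $B^T$ and common randomness, with*
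$$\mathbb E\big(e^{R_iT}|\Theta_i-\hat\Theta_i|\big)^{\eta_i}\le e^{o(T)}\quad\text{for all }i.$$
*Then $g(\pi)\le E(\rho(\pi))$ for all $\pi$.*

**Proof:** Cut coordinate $i$ into $N_i=\lceil e^{R_iT}\rceil$ equal cells, and let $M=\prod_iN_i$. Let $k_i\in\{1,\dots,N_i\}$ be one plus the distance between the cell indices of $\Theta_i$ and $\hat\Theta_i$. Order the $M$ boxes by the value of $\prod_ik_i$. Summing harmonic series shows that the position of the true box is at most $2^d(1+\log M)^d\prod_ik_i$.

Fix the common randomness, and put $\rho=\rho(\pi)$. The encoder then uses a code-function determined by $\Theta$. By concavity of $x^{1/(1+\rho)}$, the sum in Arikan's inequality is at least $M^\rho e^{-E_T(\rho)}$. Averaging over the common randomness gives
$$e^{-E_T(\rho)-o(T)}\le\mathbb E\prod_i\Big(\frac{k_i}{N_i}\Big)^\rho\le\mathbb E\prod_i\Big(\frac{k_i}{N_i}\Big)^{\pi_i\eta_i}\le e^{-Tg(\pi)}\sum_i\pi_i\,\mathbb E\,k_i^{\eta_i}.$$
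Since $k_i\le2+N_i|\Theta_i-\hat\Theta_i|$, the last sum is at most $e^{o(T)}$. □

To prove (a), let the bits be independent and uniform. Let $\Theta_i$ have stream $i$ as its binary expansion. The decoded bits give an estimate with $e^{R_iT}|\Theta_i-\hat\Theta_i|\le e^{D_i(T)}$. Since $D_i(T)\le R_iT$, Definition 3.1 gives $\mathbb Ee^{\eta_iD_i(T)}=O(T)$. Lemma 5.7 applies.

Next fix all bits except the first bit of stream $i$. For each value of the common randomness, the two values of this bit give two code-functions. The sum of the two error probabilities at time $T$ is at least
$$\sum_{b^T}\min(W,W')\ge\frac12\Big(\sum_{b^T}\sqrt{WW'}\Big)^2 .$$
Its average is $O(e^{-\alpha_iT})$, so $\alpha_i\le2E_B$. □

**Direct part.** Use the stack code. The initial stack satisfies (10). Let $\bar P_k$ be the sum of $P$ over all output sequences after the $k$-th update. The values of $M_1$ sum to one, so Lemmas 5.5 and 5.6 give
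$$\bar P_{k+1}\le\bar P_k/2+C_1 .$$
Hence $\sup_k\bar P_k<\infty$.

The decoder outputs the decisions $c_1,\dots,c_{h-1}$ with their keys removed, and guesses the other bits. If the true hypothesis is at level $l$, then $D_i\le z_i^l$ for all $i$. By (9),
$$\max_i\eta_iD_i\le\Psi(z^l)\le\log I_l .$$
The total weight at level $l$ is at most $e^\gamma P/J_l\le e^\gamma N^{\eta_{\max}}P/I_l$. By (9), the importances increase by a factor of at least 2 at each step down the stack. Summing over the levels with $I_l>e^z$, and then over the outputs, gives
$$\Pr\big(\max_i\eta_iD_i>z\big)\le2e^\gamma N^{\eta_{\max}}\bar P_k\,e^{-z}.$$
This holds for all values of the data. Before the first round, and between updates, the deficits grow by a bounded amount. This proves (b) and (c). □

## 6 Stabilization over Markov Channels

Consider the plant
$$X_{t+1}=FX_t+GU_t+V_t ,$$
where $(F,G)$ is stabilizable. The vectors $X_0,V_0,V_1,\dots$ are independent of each other, of the channel noise and of the common randomness. Their moments of each order are bounded uniformly in time. The vector $X_0$ has a density bounded below on some ball. The usual Gaussian model is included.

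The encoder sees the plant state and the past channel outputs. The controller sees the channel outputs. The plant is *$\eta$-stabilizable* if some encoder and controller achieve $\sup_t\mathbb E\|X_t\|^\eta<\infty$.

Let $|\lambda_1|\ge\dots\ge|\lambda_d|\ge1$ be the eigenvalues of $F$ on or outside the unit circle, counted with algebraic multiplicity.

**Theorem 6.1** *If the plant is $\eta$-stabilizable, then*

$$\eta\sum_i\pi_i\log|\lambda_i|\le E\big(\eta\max_i\pi_i\big)\quad\text{for all }\pi. \tag{12}$$

*Conversely, the plant is $\eta$-stabilizable if (12) holds strictly for all $\pi$ and $\eta\log|\lambda_1|<\max\{E(2)/2,E_O\}$. The last condition is automatic for $\eta\le\eta_0$.*

**Proof:** See appendix A. □

When $E$ is concave, (12) reduces to $d$ inequalities:

$$\sum_{i=1}^k\log|\lambda_i|\le\frac{E(\eta/k)}{\eta/k},\qquad k=1,\dots,d. \tag{13}$$

To see this, fix $x=\max_i\pi_i$ in $[\frac1{k+1},\frac1k]$. The largest value of the left side of (12) is affine in $x$ on this interval, and the right side is concave. So it is enough to check the endpoints. The same argument applies to the strict inequalities.

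For mean-square stability, (12) forces $\log|\lambda_1|\le E(2)/2$. On every Markov channel, Theorem 6.1 gives the exact threshold for all plants with $\log|\lambda_1|<E(2)/4$.

## 7 Cases with Explicit Formulas

### 7.1 State Observed by the Receiver

Suppose that the output $B_t$ determines the next state, $S_{t+1}=s(B_t)$. Then $E$ is given by a multiplicative analogue of the average cost optimality equation of [1].

**Proposition 7.1** *Suppose that a number $E^*$ and a positive function $v$ on $\mathcal S$ satisfy*
$$e^{-E^*}v(s)=\min_Q\sum_b\Big[\sum_aQ(a)\,p(b\mid s,a)^{\frac1{1+\rho}}\Big]^{1+\rho}v(s(b))\quad\text{for all }s.$$
*Then $E(\rho)=E^*$.*

**Proof:** For a distribution $Q$ on code-functions, put $Z(b^t)=[\sum_fQ(f)W_t(b^t\mid f)^\sigma]^{1/\sigma}$. For $t\ge1$,
$$Z(b^t,b)=Z(b^t)\Big[\sum_aQ_t(a)\,p(b\mid s(b_t),a)^\sigma\Big]^{1/\sigma}.$$
Here $Q_t$ is the law of $f_{t+1}(b^t)$ under weights proportional to $Q(f)W_t(b^t\mid f)^\sigma$. So each step multiplies $\sum_{b^t}Z(b^t)v(s(b_t))$ by at least $e^{-E^*}$. Equality holds if the values of $f$ at different output histories are drawn independently from the minimizing distributions. □

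For a memoryless channel, $E$ is therefore Gallager's function $\max_QE_0(\rho,Q)$.

### 7.2 Erasure and Variable-Rate Channels

Let the state be a Markov chain with transition matrix $\mathbf P$, unaffected by the inputs and outputs. The input is a string of bits. In state $s$ the output is its first $r(s)$ bits, so that $r(s)=0$ is an erasure. The function $r$ need not be one-to-one, so the state may be hidden.

For a given sequence of output lengths there are $2^{\sum_tr(S_t)}$ possible outputs, and each code-function produces exactly one of them. By convexity, uniform inputs are optimal. Hence
$$e^{-E_T(\rho)}=\mathbb E\,2^{-\rho\sum_{t\le T}r(S_t)},\qquad E(\rho)=-\log\operatorname{spr}\big(\mathbf P\operatorname{diag}(2^{-\rho r(s)})\big),$$
where spr is the spectral radius. This function is concave.

The all-zero and all-one inputs give the same output only when everything is erased. That event has probability at most $e^{-E_T(\rho)}$ for every $\rho$. So $E_O\ge\sup_\rho E(\rho)$, and Theorems 5.1 and 6.1 are exact, up to the boundary, at every reliability and every moment. By (13), the condition for mean-square stabilization is
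$$|\lambda_1\cdots\lambda_k|^{2/k}\,\operatorname{spr}\big(\mathbf P\operatorname{diag}(2^{-2r(s)/k})\big)<1,\qquad k=1,\dots,d.$$
The scalar case, and necessary conditions of this form, are due to [8], [9], [10]. Theorem 6.1 shows that these conditions suffice in every dimension.

### 7.3 Channels with Two Unconfusable Inputs

If two code-functions have disjoint output supports, then $E_O=\infty$. The results are then again exact for all reliabilities and moments. The trapdoor channel is an example. Whatever its initial state, the input $000$ produces at most one 1, and the input $111$ produces at least two.

### 7.4 Optimality of the Constant

**Proposition 7.2** *Theorem 5.1(b) is false if $E(2)/2$ is replaced by $cE(2)$, for any $c>1/2$.*

**Proof:** Take a projective plane of order $q$. Consider the memoryless channel whose input is a line and whose output is a uniformly chosen point on that line. By Proposition 7.1 and convexity,
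$$E(\rho)=\rho\log\frac{q^2+q+1}{q+1}\ge\rho\log q .$$
Any two lines meet. So any two code-functions of length $T$ share an output sequence that has probability $(q+1)^{-T}$ under both. The two-message argument of section 5.3 then gives $\alpha\le\log(q+1)$ for every achievable stream.

For large $q$ we can choose $R<\log q$ and $\eta$ with $\log(q+1)<\eta R<cE(2)$. This single stream satisfies $\eta R<E(\eta)$, but it is not achievable. □

## 8 Conclusion

The directed Gallager function was introduced to bound the error probability of random block codes. We have shown that it has an exact operational meaning. It gives the anytime capacity region of a Markov channel for all reliabilities below $E(2)/2$, and with it the threshold for moment stabilization of multivariable plants.

Above that level the channel's ability to separate a few messages can matter as well. There our bounds coincide for the channels of sections 7.2 and 7.3, and in general they differ by a factor of at most three in rate. We have not closed this gap, and we have not treated noisy feedback.

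## A Appendix: Proof of Theorem 6.1

The passage between streams and plants follows the approach of [2], [3]. We add a queue and a clipping step to allow unbounded disturbances.

Let $Y_0=X_0$ and $Y_{t+1}=FY_t+V_t$. The difference $X_t-Y_t$ depends only on past controls, so both terminals know it. Decompose the state space into real invariant subspaces according to the modulus of the eigenvalues.

**Necessity.** Treat the disturbances as common randomness. A stabilizing scheme then gives an estimate of $F^TX_0$ with error $X_T$. Project onto each unstable subspace and apply $F^{-T}$ there. For any $\epsilon>0$, this estimates the coordinate of $X_0$ associated with $\lambda_i$ with error at most $Ce^{-(\log|\lambda_i|-\epsilon)T}\|X_T\|$.

The law of $X_0$ dominates a multiple of the uniform law on a cube in these coordinates. So the moment bound also holds under that uniform law. Treat the stable coordinates as common randomness, rescale, and clip the estimates to the cube. Apply Lemma 5.7 with $R_i=(\log|\lambda_i|-\epsilon)^+$ and $\eta_i=\eta$. Letting $\epsilon\to0$ gives (12).

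**Sufficiency.** It is enough to construct estimates with $\sup_t\mathbb E\|Y_t-\hat Y_t\|^\eta<\infty$. Indeed, choose $\mathbf K$ with $F+G\mathbf K$ stable, and let $U_t=\mathbf K(X_t-Y_t+\hat Y_t)$. The closed loop is then a stable system driven by a sequence with bounded $\eta$-th moment.

By compactness there is an $\epsilon>0$ such that the rates $\log|\lambda_i|+5\epsilon$, with all $\eta_i=\eta$, satisfy Theorem 5.1(b). On the stable subspace we use the estimate zero.

Consider a subspace of dimension $k$ whose eigenvalues have modulus $e^R\ge1$. Choose a norm on it with $\|F\|\le e^{R+\epsilon}$. Interleave its $k$ streams into one pipe of rate $k(R+5\epsilon)$. The probability that some bit older than $\tau$ is wrong is $O(e^{-\eta(R+5\epsilon)\tau})$, whatever the data.

Fix a long period $n$. Put $\bar Y_{-1}=0$ and $\bar Y_j=F^n\bar Y_{j-1}+q_j$, where $q_j\in\mathbb Z^k$ is nearest to $Y_{jn}-F^n\bar Y_{j-1}$. Then
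$$\|Y_{jn}-\bar Y_j\|\le C,\qquad\|q_j\|\le Ce^{(R+\epsilon)n}\xi_j ,$$
with $C$ independent of $n$. Here $\xi_0=1+\|Y_0\|$, and $\xi_j$ is one plus the largest norm of a disturbance in period $j$. The $\xi_j$ are independent, and $\mathbb E\xi_j^s\le C_sn$ for every $s$.

For each $\epsilon'>0$, Kraft's inequality gives a prefix code on $\mathbb Z^k$ with lengths $k(1+\epsilon')\log(2+\|q\|)+O(1)$ nats. For small $\epsilon'$ and large $n$, the codeword of $q_j$ has length at most
$$k(R+3\epsilon)n+2k\log\xi_j .$$
Feed the codewords into the pipe in order, padding when none is waiting. The decoder can parse them because it knows their arrival times.

Suppose that $q_j$ has not fully entered the pipe after $m\ge1$ periods. Let $q_{j-i}$ be the codeword that began the current busy period. Comparing the codeword lengths with the rate of the pipe gives, for large $n$,
$$\sum_{l=j-i}^j\log\xi_l\ge\epsilon n(i+m)/2 .$$
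By Markov's inequality, the probability that this holds for some $i$ is at most
$$\sum_{i\ge0}(C_sn)^{i+1}e^{-s\epsilon n(i+m)/2}\le2e^{-s\epsilon nm/4},$$
provided $n$ is large in terms of $s$.

At time $jn$, let $\tau$ be the least $m\ge0$ such that $q_0,\dots,q_{j-m}$ are all decoded correctly. Allot a fraction $\epsilon/(R+5\epsilon)$ of a delay of $m$ periods to the queue, and the rest to the pipe. Choosing $s$ large and then $n$ large gives, uniformly in $j$,
$$\Pr(\tau>m)=O\big(e^{-\eta(R+4\epsilon)nm}\big).$$

The decoder replaces its estimate of $q_{j-m}$ by zero if that estimate is missing or has norm above $Ce^{(R+\epsilon)n}e^{\epsilon nm}$. It then forms $\hat Y_{jn}=\sum_mF^{nm}\hat q_{j-m}$. The error is at most a constant times
$$e^{(R+2\epsilon)n\tau}+\sum_{m=0}^je^{(R+\epsilon)nm}\,\xi_{j-m}\,\mathbf 1\{\xi_{j-m}>e^{\epsilon nm}\}.$$
The first term has bounded $\eta$-th moment by the tail bound on $\tau$. The second does too, because the $\xi_j$ have bounded moments of every order. Between multiples of $n$, propagate the estimate by $F$. □

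## References

[1] S. Tatikonda and S. Mitter, "The capacity of channels with feedback," *IEEE Trans. Inf. Theory*, vol. 55, 2009. arXiv:cs/0609139.

[2] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: scalar systems," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[3] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part II: vector systems," arXiv:cs/0610146.

[4] A. Sahai, "Why do block length and delay behave differently if feedback is present?" *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] S. Tatikonda and S. Mitter, "Control over noisy channels," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[6] G. Nair and R. Evans, "Stabilizability of stochastic linear systems with finite feedback data rates," *SIAM J. Control Optim.*, vol. 43, 2004.

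[7] S. Yüksel, "Characterization of information channels for asymptotic mean stationarity and stochastic stability of non-stationary/unstable linear systems," arXiv:1201.5360.

[8] P. Minero, M. Franceschetti, S. Dey and G. Nair, "Data rate theorem for stabilization over time-varying feedback channels," *IEEE Trans. Autom. Control*, vol. 54, 2009.

[9] P. Minero, L. Coviello and M. Franceschetti, "Stabilization over Markov feedback channels: the general case," *IEEE Trans. Autom. Control*, vol. 58, 2013.

[10] P. Minero and M. Franceschetti, "Anytime capacity of a class of Markov channels," *IEEE Trans. Autom. Control*, vol. 62, 2017.

[11] H. Permuter, T. Weissman and A. Goldsmith, "Finite state channels with time-invariant deterministic feedback," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[12] D. Tsur, O. Sabag, N. Kashyap, H. Permuter and G. Kramer, "Directed information: estimation, optimization and applications in communications and causality," arXiv:2602.09711.

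[13] R. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.

[14] E. Arikan, "An inequality on guessing and its application to sequential decoding," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[15] E. Berlekamp, *Block Coding with Noiseless Feedback*, PhD thesis, MIT, 1964.

[16] B. Kudryashov, "Message transmission over a discrete channel with noiseless feedback," *Probl. Inf. Transm.*, vol. 15, 1979.

[17] L. Schulman, "Coding for interactive communication," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[18] A. Stolyar and K. Ramanan, "Largest weighted delay first scheduling: large deviations and optimality," *Ann. Appl. Probab.*, vol. 11, 2001.
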